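\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}

\title[Higher-order forms with varying multiplier systems]{The dimensions of spaces of higher-order automorphic forms with varying multiplier systems}
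\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The crossing probability that led Kleban and Zagier \cite{KZ} to second-order modular forms involves two multiplier systems. Its derivative is invariant under the theta group up to multiples of $\eta^4$, and $\eta^4$ has a nontrivial character. Diamantis and O'Sullivan \cite{DO} found the dimensions of the second-order spaces of even weight without characters, and listed multiplier systems among their further questions. Here we allow a new multiplier system at each order. We find the dimensions for every Fuchsian group of finite covolume, every complex weight, every order and every sequence of multiplier systems, unitary or not.

The formulas of \cite{DO} were extended to all orders, with trivial character, by Diamantis and Sim \cite{DS} and by Sim \cite{S}. Blann and Diamantis \cite{BD} introduced second-order forms attached to a pair of characters and computed dimensions by constructing bases. Related vector-valued forms, for indecomposable representations of the modular group, are studied in \cite{CHMY}. We know of no earlier general formula with varying multipliers beyond order two.

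The answer depends on the genus. In genus zero a constant sequence of multipliers gives only classical forms, while varying sequences give a family of spaces indexed by a Coxeter group. Their dimensions are computed by the numbers game of Mozes \cite{Mo}. In positive genus the dimensions obey a linear recursion. It has one correction term, which occurs only for non-unitary multipliers and is not determined by the dimensions of the classical spaces.

We also treat multiplier systems of higher rank. For unitary ones we obtain the dimensions in all weights if the genus is positive, and in weights $k>2$ if it is zero. Section 9 lists the higher rank cases that remain open.

The proofs use sheaves on the quotient curve. Higher-order forms have been related to vector bundles before, for example in \cite{JO}. In genus zero we use the Wronskian, as Mason \cite{Ma} does for vector-valued forms. Our spaces are annihilators of products of ideals in a group algebra, and the role of Coxeter groups for such products in preprojective algebras is known from \cite{BIRS}.

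\section{Definitions and Statement of Main Results}

Let $\Gamma\subset PSL_2(\mathbb R)$ be a Fuchsian group of finite covolume, with or without cusps. Let $X$ be the compactification of $\Gamma\backslash\HH$, let $g$ be its genus, and let $P\subset X$ consist of the cusps and elliptic points.

Write $G$ for the preimage of $\Gamma$ in the universal cover of $PSL_2(\mathbb R)$. An element of $G$ is a map $\gamma\in\Gamma$ with a branch of $\log\gamma'$. For $k\in\C$ it acts on functions by
\[
(f|_k\gamma)(z)=f(\gamma z)\gamma'(z)^{k/2}.
\]
For $x\in X$ let $G_x$ be the stabilizer in $G$ of a point above $x$.

A \emph{module} is a finite-dimensional right $G$-module on which the identity map with branch $2\pi i$ acts as $e^{\pi ik}$, and on which all parabolic elements are diagonalizable. Every $G_x$ then acts semisimply. A \emph{type} is a simple module, taken up to isomorphism, and its rank is its dimension. The types of rank one are the multiplier systems $v:G\to\C^*$ of weight $k$.

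Consider holomorphic functions $f$ on $\HH$ which, at every parabolic fixed point $\mathfrak a$ with scaling matrix $\sigma_{\mathfrak a}$, are given for large $\operatorname{Im}z$ by a finite sum
\begin{equation}\label{growth}
(f|_k\sigma_{\mathfrak a})(z)=\sum_l q^{\lambda_l}f_l(q),\qquad q^\lambda=e^{2\pi i\lambda z},
\end{equation}
with each $f_l$ holomorphic at $0$. Requiring all $\re\lambda_l>0$ defines a space $\mathcal S_k$, and requiring all $\re\lambda_l\geqslant0$ defines $\mathcal M_k$. Throughout,
\[
(\F,\F')\quad\text{is either}\quad(\mathcal S_k,\mathcal M_{2-k})\quad\text{or}\quad(\mathcal M_k,\mathcal S_{2-k}).
\]
By \eqref{growth}, every finite-dimensional $G$-stable subspace of $\F$ is a module. We call it a \emph{submodule} of $\F$.

Given multiplier systems $v_1,\dots,v_n$, put $F^0=0$ and
\begin{equation}\label{def}
F^j=\{f\in\F:\ f|_k\gamma-v_j(\gamma)f\in F^{j-1}\text{ for all }\gamma\in G\}.
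\end{equation}
We also denote $F^n$ by $S_k(v_1,\dots,v_n)$ or $M_k(v_1,\dots,v_n)$. For even $k$, the spaces $S_k(1,1)$ and $M_k(1,1)$ are the spaces $S^2_k(\Gamma)$ and $M^2_k(\Gamma)$ of \cite{DO}. Indeed a parabolic element acts on them both unipotently and diagonalizably, hence trivially.

More generally, let $\Sigma_1,\dots,\Sigma_n$ be finite sets of types, with union $\cV$. Define $F^j/F^{j-1}$ to be the sum of all copies of members of $\Sigma_j$ in $\F/F^{j-1}$. For $\Sigma_j=\{v_j\}$ this is \eqref{def}. Let $a_j(V)$ be the multiplicity of $V$ in $F^j/F^{j-1}$. Then $a_j(V)=0$ for $V\notin\Sigma_j$, and
\[
\dim F^n=\sum_{j=1}^n\sum_{V\in\Sigma_j}a_j(V)\dim V .
\]

The formulas involve the dimensions of classical spaces,
\[
h^0(V)=\dim\Hom_G(V,\F),\qquad h^1(V)=\dim\Hom_G(V^*,\F').
\]
Their difference $\theta(V)=h^0(V)-h^1(V)$ is given explicitly in \eqref{RR}. For modules $V,W$ set
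\[
(V,W)=(2-2g-|P|)\dim V\dim W+\sum_{x\in P}\dim\Hom_{G_x}(V,W).
\]
This is symmetric, and like $\theta$ it depends only on composition factors. For multiplier systems it reads
\[
(v,w)=2-2g-\#\{x\in P:\ v\neq w\text{ on }G_x\}.
\]
For types put $c(V,W)=2\delta_{VW}-(V,W)$, which is non-negative by \eqref{ext}. Call $V$ and $W$ \emph{linked} if $c(V,W)>0$, and call $V$ \emph{rigid} if $(V,V)=2$. When $g=0$ every multiplier system is rigid. Finally put
\[
t_j(V)=\theta(V)-\sum_{i<j}\sum_{W\in\Sigma_i}(V,W)\,a_i(W).
\]

\begin{theorem}\label{T0}
Let $g=0$ and $k\in\C$. Let $\Sigma_j=\{V_j\}$, where the $V_j$ are any multiplier systems or, more generally, any rigid types. Then for all $j$
\[
a_j(V_j)=\max\bigl(0,t_j(V_j)\bigr).
\]
\end{theorem}

In positive genus we need the correction term. Suppose that $\Sigma_1=\{v_1\}$ and that $F^1=\C f$ has dimension one. Put $\varepsilon(w)=1$ if $w$ is a multiplier system of the form
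\begin{equation}\label{exc}
w(\gamma)=v_1(\gamma)\exp\int_z^{\gamma z}f(\tau)h(\tau)\,d\tau
\end{equation}
for some nonzero $h\in\F'$ with multiplier $v_1^{-1}$. In all other situations put $\varepsilon=0$. If $v_1$ and $w$ are unitary then $\varepsilon(w)=0$, since the periods of a nonzero holomorphic differential are not all imaginary.

If $F^1=0$ we may delete $\Sigma_1$, so nothing is lost by assuming $F^1\ne0$.

\begin{theorem}\label{T1}
Let $g\geqslant1$, $k\in\C$ and $F^1\neq0$. Assume one of the following:
\begin{itemize}
\item[(a)] each $\Sigma_j$ consists of one multiplier system, not necessarily unitary;
\item[(b)] all types in $\cV$ are unitary;
\item[(c)] $h^1(V)=0$ for all $V\in\cV$.
\end{itemize}
Then $a_1(V)=h^0(V)$ for $V\in\Sigma_1$, and
\[
a_j(V)=t_j(V)+b_{j-1}(V)\qquad(j\geqslant2,\ V\in\Sigma_j).
\]
Here $b_1=a_1+\varepsilon$ and, for $j\geqslant2$,
\[
b_j(V)=\begin{cases}a_j(V)&\text{if $V$ is linked to a member of }\Sigma_j,\\ b_{j-1}(V)&\text{otherwise.}\end{cases}
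\]
\end{theorem}

For $g\geqslant2$ any two types are linked, so $b_j=a_j$ for $j\geqslant 2$. For $v_1=v_2=1$ the theorem gives $\dim F^2=(2g+1)h^0(1)-h^1(1)$. This recovers Theorems 2.1 and 2.2 of \cite{DO}, including the exceptional values in weights $2$ and $0$.

For the last result, form the quiver with vertex set $\cV$ and $c(V,W)$ arrows from $V$ to $W$. The numbers $c(V,V)$ are even (see Section 8), so the arrows can be grouped into pairs $\alpha,\alpha^*$ with opposite directions. The preprojective algebra $\Pi$ is the path algebra modulo $\sum(\alpha\alpha^*-\alpha^*\alpha)$, summed over the pairs.

Call a path with successive vertices $U_0,\dots,U_l$, $l\geqslant0$, \emph{admissible} if there are indices $j_0>\dots>j_l$ with $U_i\in\Sigma_{j_i}$. Let $\Lambda$ be the quotient of $\Pi$ by all other paths. It is finite-dimensional. Let $p(V,W)$ be the dimension of the span in $\Lambda$ of the paths from $V$ to $W$.

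\begin{theorem}\label{T2}
Let $g$ and the sets $\Sigma_j$ be arbitrary, and suppose that $h^1(V)=0$ for all $V\in\cV$. Then
\[
\dim F^n=\sum_{V,W\in\cV}\dim V\cdot p(V,W)\cdot h^0(W).
\]
\end{theorem}

The hypothesis holds for all unitary types when $k>2$, since unitary forms of negative weight vanish.

\section{A lower bound for $\dim F^n$}

Let $V$ be a module. For $U\subset X$ open, consider the holomorphic functions on the preimage of $U$ in $\HH$ that satisfy the growth condition of $\F$ at the cusps in $U$. Let $\cL(V)(U)$ be the space of $G$-maps from $V$ to these functions.

At an elliptic point $x$ of order $n_x$ we pass, by a M\"obius map, to a disc coordinate $z$ centered there, and put $q=z^{n_x}$. At a cusp we put $n_x=\infty$. In both cases an eigenvector of $G_x$ in $V$ can be sent precisely to the germs in $q^\lambda\C\{q\}$, for a number $\lambda$ called its \emph{exponent}. We have $0<\re\lambda\leqslant1$ at the cusps if $\F=\mathcal S_k$, and $0\leqslant\re\lambda<1$ otherwise. Thus $\cL(V)$ is a vector bundle of rank $\dim V$, it is exact in $V$, and its space of sections is $\Hom_G(V,\F)$.

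Define $\cL'$ in the same way from $\F'$. Multiplying the local generators attached to dual eigenvectors gives $q\,dz$ at a cusp and $z^{n_x-1}dz$ at an elliptic point. Both generate the canonical sheaf $\Omega_X$. So $\cL'(V^*)$ is the Serre dual of $\cL(V)$, and $h^i(V)=\dim H^i(X,\cL(V))$.

Put $\mu=2g-2+\sum_{x\in P}(1-1/n_x)$. The valence formula says that the orders on $X$ of a nonzero meromorphic form $f$ of weight $k$ add up to $k\mu/2$. It holds for complex weights and all multipliers: apply the residue theorem to $df/f-(k/2)\,d\phi/\phi$, where $\phi\,dz$ is a meromorphic differential on $X$. Applying it to $\det\cL(V)$ and using Riemann--Roch, we get
\begin{equation}\label{RR}
\theta(V)=(k\mu/2+1-g)\dim V-\sum\lambda,
\end{equation}
where the sum is over all exponents of $V$ at all $x\in P$.

For modules $V,W$, the group $\Gamma$ acts on $\Hom(V,W)$. Let $\cO(V,W)$ be the bundle of equivariant holomorphic $\Hom(V,W)$-valued functions with the growth condition of $\mathcal M_0$. Let $\cH(V,W)$ be its subsheaf of locally constant functions. Differentiation gives an exact sequence
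\begin{equation}\label{dR}
0\to\cH(V,W)\to\cO(V,W)\xrightarrow{\,d\,}\Omega(V,W)\to0 .
\end{equation}
Here $\Omega(V,W)$ is a vector bundle. At $x\in P$ it has a generator $q^\lambda dq/q$ for each exponent $\lambda\ne0$ of $\cO(V,W)$, and a generator $dq$ for each exponent $0$.

The sheaf $\cH(V,W)$ has stalks $\Hom_{G_x}(V,W)$. It is therefore exact in both variables, and its Euler characteristic is $(V,W)$. Write $H^i(V,W)$ for its cohomology. Composition of maps induces cup products, which we write as juxtaposition. On $X\setminus P$ the sheaf is a local system, and $H^i(V,W)$, for $i=0,1,2$, is respectively its $H^0$, the image of its $H^1_c$ in $H^1$, and its $H^2_c$. By Poincar\'e duality the pairing
\[
H^i(W,V)\times H^{2-i}(V,W)\to H^2(X,\C)=\C,\qquad(\xi,\omega)\mapsto\tr(\xi\omega)
\]
is perfect. Hence
\begin{equation}\label{ext}
\dim H^1(V,W)=\dim\Hom_G(V,W)+\dim\Hom_G(W,V)-(V,W),
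\end{equation}
which equals $c(V,W)$ for types. Also, for a type $V$ and a semisimple module $Y$,
\begin{equation}\label{top}
H^2(V,V)\cong\C,\qquad H^2(V,Y)=H^0(V,Y)\otimes H^2(V,V).
\end{equation}

Now let $E\subset\F$ be a submodule. A section $\phi$ of $\cO(V,E)$ gives the section of $\cL(V)$ that sends $u\in V$ to the function $z\mapsto(\phi(z)u)(z)$. On $\cH(V,E)$ this map is injective, by the identity theorem. Define $\cQ_E(V)$ by
\begin{equation}\label{Q}
0\to\cH(V,E)\to\cL(V)\to\cQ_E(V)\to0,
\end{equation}
and write $H^i(V,\F/E)$ for its cohomology. Again there are products
\[
H^i(W,\F/E)\times H^j(V,W)\to H^{i+j}(V,\F/E),
\]
and they commute with connecting maps up to sign.

\begin{lemma}\label{L3}
We have $H^0(V,\F/E)=\Hom_G(V,\F/E)$ and $H^2(V,\F/E)=0$. Moreover
\[
\dim\Hom_G(V,\F/E)=\theta(V)-(V,E)+\dim H^1(V,\F/E).
\]
\end{lemma}

\begin{proof}
Let $\phi:V\to\F/E$ be a $G$-map. The preimage of $\phi(V)$ in $\F$ is a module, so for each $x\in X$ the map $\phi$ lifts to a $G_x$-map $V\to\F$. The lifts give local sections of $\cL(V)$ that differ by sections of $\cH(V,E)$. So they define a section of $\cQ_E(V)$.

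Conversely, since $\HH$ is simply connected, a section of $\cQ_E(V)$ lifts to a linear map from $V$ to the holomorphic functions on $\HH$, equivariant modulo $E$. On a small horodisc this map differs from a local section of $\cL(V)$ by a constant element of $\Hom(V,E)$. So its values lie in $\F$. The two constructions are mutually inverse. The other claims follow from the long exact sequence of \eqref{Q}.
\end{proof}

By induction each $F^j$ is finite-dimensional, and
\begin{equation}\label{lower}
a_j(V)=t_j(V)+\dim H^1(V,\F/F^{j-1})\geqslant t_j(V)\qquad(V\in\Sigma_j).
\end{equation}

\section{Exact dimensions for $g=0$}

The matching upper bound comes from counting zeros of Wronskians. For a module $E$ put $\rho(E)=\theta(E)-\frac12(E,E)$.

\begin{lemma}\label{Wr}
Let $E\subset\F$ be a nonzero submodule. There is a line bundle of degree $\rho(E)$ on $X$ whose sections include the Wronskian of every basis of every submodule of $\F$ with the same composition factors as $E$.
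\end{lemma}

\begin{proof}
Let $r=\dim E$. For every M\"obius map $\gamma$,
\[
\Wr(f_1|_k\gamma,\dots,f_r|_k\gamma)=\Wr(f_1,\dots,f_r)|_{r(k+r-1)}\gamma .
\]
So all these Wronskians have weight $r(k+r-1)$ and multiplier $\det E$.

Let $m_{x\lambda}$ be the multiplicity of the exponent $\lambda$ of $E$ at $x$. The corresponding eigenspace of any of our submodules has a basis whose members lie in $q^{\lambda+i}\C\{q\}$ for $i=0,\dots,m_{x\lambda}-1$ respectively. Each differentiation lowers exponents by $1/n_x$. So the Wronskians lie in $q^{o_x}\C\{q\}$, where
\[
o_x=\sum_\lambda\left(m_{x\lambda}\lambda+\binom{m_{x\lambda}}2\right)-\frac1{n_x}\binom r2 .
\]
Forms of this weight and multiplier that satisfy these local conditions are the sections of a line bundle. By the valence formula and \eqref{RR}, its degree is
\[
\frac{r(k+r-1)\mu}2-\sum_{x\in P}o_x=\theta(E)+r(g-1)+\binom r2(2g-2+|P|)-\sum_{x,\lambda}\binom{m_{x\lambda}}2 .
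\]
This equals $\rho(E)$, because $\sum_\lambda m_{x\lambda}=r$ and $(E,E)=(2-2g-|P|)r^2+\sum m_{x\lambda}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
We prove the formula by induction, together with the statement $\rho(F^j)=0$. Put $E=F^{j-1}$, $V=V_j$, $t=t_j(V)$ and $a=a_j(V)$, and assume $\rho(E)=0$. Since $V$ is rigid,
\begin{equation}\label{rho}
\rho(E\oplus V^{m})=mt-m^2\qquad(m\geqslant0).
\end{equation}
Suppose $a>0$. Fix bases $f_1,\dots,f_r$ of $E$ and $u_1,\dots,u_s$ of $V$, and consider
\[
\phi\longmapsto\Wr\bigl(f_1,\dots,f_r,\phi(u_1),\dots,\phi(u_s)\bigr),\qquad\phi\in\Hom_G(V,\F/E)\cong\C^a .
\]
This does not depend on the representatives of the $\phi(u_i)$ modulo $E$, and it is a homogeneous polynomial map of degree $s$. A nonzero $\phi$ is injective, so the map vanishes only at $0$.

By Lemma \ref{Wr} and \eqref{rho}, the values are sections of one line bundle of degree $t-1$ on $\mathbb P^1$. Thus $t>0$, and we have $t$ homogeneous polynomials on $\C^a$ whose only common zero is the origin. Hence $a\leqslant t$. With \eqref{lower} this gives $a=\max(0,t)$ in all cases. Finally $\rho(F^j)=at-a^2=0$.
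\end{proof}

The theorem says that the step $V_j=V$ does nothing if $t_j(V)\leqslant0$, and otherwise replaces the function $t_j$ by its reflection $t_j-t_j(V)(V,\cdot)$. This is the move of the numbers game. Let $\mathcal W$ be the Coxeter group with generators $s_V$, $V\in\cV$, in which $s_Vs_W$ for $V\ne W$ has order $2$, $3$ or $\infty$ according as $c(V,W)$ is $0$, $1$ or larger.

\begin{corollary}
In Theorem \ref{T0}, if $s_{V_1}\cdots s_{V_n}$ is a reduced word, then the space $F^n$ depends only on the element of $\mathcal W$ that it represents. Every sequence in $\cV$ gives the same space as some reduced word.
\end{corollary}

\begin{proof}
After any initial sequence, the last step does nothing in each of
\[
V,V;\qquad V,W,V\ \text{ if }c(V,W)=0;\qquad V,W,V,W\ \text{ if }c(V,W)=1 .
\]
The first two cases are immediate. In the third, let $(x,y)$ be the values of $t$ at $V,W$ after the first step, so that $x\leqslant0$. The next two steps move along $(x,y)\to(x+y,-y)\to(-x-y,x)$, possibly stopping early, and in every case the second entry ends up $\leqslant0$.

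By definition a subsequence gives a subspace. So for $c(V,W)=1$ the space for $W,V,W$ is contained in that for $V,W,V,W$, which is that for $V,W,V$. By symmetry they are equal. Likewise $V,W$ and $W,V$ give the same space if $c(V,W)=0$.

Now use Tits' theorem \cite[Theorem 3.3.1]{BB}: any two reduced words for an element are related by braid moves, and braid moves take any non-reduced word to one with two equal adjacent letters.
\end{proof}

\begin{example}
Let $\Gamma=PSL_2(\mathbb Z)$ and let $\chi$ be the character of $\eta^4$. The multiplier systems of even weight are the six powers of $\chi$. We have $c(\chi^i,\chi^j)=1$ if $i-j\equiv\pm1\pmod6$, and $c(\chi^i,\chi^j)=0$ otherwise. So $\mathcal W$ is the affine Weyl group of type $\tilde A_5$. For $\F=\mathcal S_{12}$ the values of $\theta$ at $1,\chi,\dots,\chi^5$ are $1,1,1,1,1,0$. Taking $v_j=\chi^{j-1}$ gives $a_j=j$ for $j\leqslant6$, and $a_j=a_{j-1}+a_{j-5}-a_{j-6}$ afterwards. Hence
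\[
\dim S_{12}(1,\chi,\dots,\chi^{n-1})=n(n+1)/2,
\]
whereas $\dim S_{12}(1,\dots,1)=1$.
\end{example}

\begin{example}
The form of Kleban and Zagier is a multiple of
\[
K(z)=\eta(z)^4\int_{i\infty}^z\eta(\tau/2)^8\eta(2\tau)^8\eta(\tau)^{-12}\,d\tau .
\]
On the theta group the integrand has character $\chi^{-1}$. At the cusp $1$ it has order $-1/6$, while $\eta^4$ has order $1/6$. So $K\in M_2(\chi,1)$. Here $\theta(\chi)=\theta(1)=1$ and $(\chi,1)=-1$, so $\dim M_2(\chi,1)=1+2=3$. Comparing orders at $\infty$ shows that $\eta^4$, the Eisenstein series of weight $2$ and $K$ form a basis.
\end{example}

\section{Calculating $\dim F^n$ for $g\geqslant1$}

In positive genus the last term in \eqref{lower} is often nonzero and has to be computed. We shall use the following fact.

\begin{lemma}\label{not1}
If $g\geqslant1$, then every type is linked to itself, and $c(V,W)\neq1$ for all types $V,W$.
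\end{lemma}

\begin{proof}
Let $r=\dim V\dim W$, and let $m$ be the number of nonzero exponents of $\cO(V,W)$. Then $c(V,W)=2\delta_{VW}+(2g-2)r+m$. By \eqref{RR} the exponents add up to an integer. No nonzero exponent is an integer, so $m\ne1$.
\end{proof}

Call a submodule $E\subset\F$ \emph{full} if, for every ordered pair of linked types $V,W\in\cV$, there is an $\omega\in H^1(V,W)$ such that
\[
H^0(W,\F/E)\to H^1(V,\F/E),\qquad\phi\mapsto\phi\omega
\]
is onto. This is modelled on the $\mathfrak m$-full ideals of commutative algebra \cite{W}. The next proposition starts the induction, and its proof is given in Section 7.

\begin{propA}
Under the hypotheses of Theorem \ref{T1}, the submodule $F^1$ is full, and $\dim H^1(V,\F/F^1)=a_1(V)+\varepsilon(V)$ for all $V\in\cV$.
\end{propA}

\begin{proposition}\label{step}
Let $g\geqslant1$ and suppose that $F^{j-1}$ is full. Then $F^j$ is full. For $V\in\cV$, the dimension of $H^1(V,\F/F^j)$ is $a_j(V)$ if $V$ is linked to a member of $\Sigma_j$, and is $\dim H^1(V,\F/F^{j-1})$ otherwise.
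\end{proposition}

\begin{proof}
Put $E=F^{j-1}$, $E^+=F^j$ and $Y=E^+/E$. The exact sequence of sheaves $0\to\cH(V,Y)\to\cQ_E(V)\to\cQ_{E^+}(V)\to0$ gives
\begin{multline}\label{long}
H^0(V,\F/E^+)\xrightarrow{\partial}H^1(V,Y)\xrightarrow{\iota}H^1(V,\F/E)\\
\xrightarrow{\pi}H^1(V,\F/E^+)\xrightarrow{\partial}H^2(V,Y)\to0 .
\end{multline}
For $W\in\Sigma_j$ we have $H^0(W,Y)=H^0(W,\F/E)$, by the definition of $Y$.

If $V$ is linked to such a $W$, fullness shows that $\iota$ is onto. Then $H^1(V,\F/E^+)\cong H^2(V,Y)$, which has dimension $a_j(V)$ by \eqref{top}. Otherwise $H^1(V,Y)=0$. Also $V\notin\Sigma_j$ by Lemma \ref{not1}, so $H^2(V,Y)=0$ and $\pi$ is an isomorphism. This proves the statement on dimensions.

Now let $V,W\in\cV$ be any linked pair. Consider two conditions on $\omega\in H^1(V,W)$:
\begin{itemize}
\item[(i)] $H^0(W,\F/E)\,\omega=H^1(V,\F/E)$;
\item[(ii)] $\partial\bigl(H^0(W,\F/E^+)\,\omega\bigr)=H^2(V,Y)$.
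\end{itemize}
Under (i), the space $H^0(W,\F/E^+)\,\omega$ contains the image of $\pi$. So (i) and (ii) together imply that it is all of $H^1(V,\F/E^+)$. Both conditions are Zariski open, and (i) holds for some $\omega$. It remains to find one $\omega$ satisfying (ii). We may assume $V\in\Sigma_j$, since otherwise $H^2(V,Y)=0$.

Apply the fullness of $E$ to the reversed pair $W,V$. This gives $\xi\in H^1(W,V)$ such that $f\mapsto\iota(f\xi)$ maps $H^0(V,Y)$ onto $H^1(W,\F/E)$. By Lemma \ref{not1} we have $c(V,W)\geqslant2$, so there is an $\omega\neq0$ with $\xi\omega=0$ in $H^2(V,V)\cong\C$. By duality there is a $\xi'\in H^1(W,V)$ with $\xi'\omega\ne0$.

Given $f\in H^0(V,Y)$, choose $f_1\in H^0(V,Y)$ with $\iota(f\xi')=\iota(f_1\xi)$. By \eqref{long} for $W$, we have $f\xi'-f_1\xi=\partial\phi$ for some $\phi\in H^0(W,\F/E^+)$. Then
\[
\partial(\phi\omega)=\pm(f\xi'-f_1\xi)\omega=\pm f\xi'\omega .
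\]
By \eqref{top} these classes fill $H^2(V,Y)$, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions A and \ref{step} and induction, every $F^j$ with $j\geqslant1$ is full and $\dim H^1(V,\F/F^j)=b_j(V)$. Insert this in \eqref{lower}.
\end{proof}

\begin{example}
The term $\varepsilon$ cannot be read off from the other data. Let $\Gamma$ be torsion-free and cocompact of genus $2$, and let $k=1$. Take a basis $\phi,\psi$ of $S_2(\Gamma)$ such that $\phi$ has a double zero on $X$. Then $f=\sqrt\phi$ has a multiplier $v=v^{-1}$. The bundle $\cL(v)$ has degree one, so $h^0(v)=h^1(v)=1$. Let $w$ and $w'$ be the multipliers of $f\exp\int\phi$ and $f\exp\int\psi$. The bundles $\cL(v)$, $\cL(w)$, $\cL(w')$ are isomorphic, and $(v,w)=(v,w')=-2$. But $\varepsilon(w)=1$ and $\varepsilon(w')=0$, so
\[
\dim S_1(v,w)=4,\qquad\dim S_1(v,w')=3 .
\]
\end{example}

\section{Calculating $\dim F^n$ for arbitrary types}

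Call a finite-dimensional $\Pi$-module $M=\bigoplus_VM_V$ \emph{nilpotent} if all sufficiently long paths act as zero.

\begin{propB}
There is an exact equivalence $\Phi$ from the category of nilpotent $\Pi$-modules to the category of modules with composition factors in $\cV$. It sends the simple $\Pi$-module at the vertex $V$ to $V$.
\end{propB}

Local descriptions of this kind are known for character varieties and $2$-Calabi--Yau categories; see \cite{KS} and \cite{D}. Section 8 gives a direct proof of the version needed here.

\begin{proof}[Proof of Theorem \ref{T2}]
Call an object $M$ of either category \emph{layered} if it has a filtration $0=M^0\subset\dots\subset M^n=M$ in which $M^j/M^{j-1}$ is semisimple with factors in $\Sigma_j$. We first check that the layered $\Pi$-modules are exactly the finite-dimensional $\Lambda$-modules.

In a layered $\Pi$-module every arrow maps $M^j$ into $M^{j-1}$, and $M^j_U=M^{j-1}_U$ for $U\notin\Sigma_j$. So only admissible paths can act nontrivially. Conversely, for a $\Lambda$-module $M$, let $M^j$ be the subspace killed by all paths that are not admissible for $\Sigma_1,\dots,\Sigma_j$. These subspaces have the same two properties, so $M$ is layered.

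Thus $F^n\cong\Phi(M)$ for a $\Lambda$-module $M$. Let $R_V$ be the projective $\Lambda$-module spanned by the paths that start at $V$. Since $\Phi(R_V)$ is layered, every $G$-map from it to $\F$ has image in $F^n$. Hence the multiplicity of $V$ in $F^n$ is
\[
\dim M_V=\dim\Hom_\Lambda(R_V,M)=\dim H^0\bigl(X,\cL(\Phi(R_V))\bigr).
\]
This bundle has a filtration in which each $\cL(W)$ occurs $p(V,W)$ times, and the $\cL(W)$ have no $H^1$. So the multiplicity is $\sum_Wp(V,W)h^0(W)$.
\end{proof}

\section{Proof of Proposition A}

\begin{lemma}\label{zero}
If $V,W$ are unitary modules, every section of $\cO(V,W)$ is constant. If $V,W$ have rank one, a nonzero section has no zeros in $\HH$, and its orders at the cusps have real part $0$. In that case the space of sections has dimension at most one.
\end{lemma}

\begin{proof}
In the unitary case $\|u\|^2$ is a bounded subharmonic function on $X\setminus P$. So it is constant, and its Laplacian $4\|u'\|^2$ vanishes. In rank one the orders of $u$ have non-negative real parts and add up to $0$. Two independent sections would have a combination with a zero in $\HH$.
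\end{proof}

By \eqref{dR}, a section $\beta$ of $\Omega(W,V)$ has a class $[\beta]\in H^1(W,V)$. It vanishes exactly when $\beta=du$ for a section $u$ of $\cO(W,V)$. Since products commute with connecting maps,
\begin{equation}\label{pair}
\tr(\beta\omega)=\pm\tr([\beta]\omega)\qquad(\omega\in H^1(V,W))
\end{equation}
under the isomorphism $H^1(X,\Omega_X)\cong H^2(X,\C)$.

\begin{lemma}\label{hol}
Let $g\geqslant1$, and let $V,W$ be linked types, both unitary or both of rank one. Then $\Omega(W,V)$ has a section $\beta$ with $[\beta]\neq0$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\cO(W,V)$ and let $\lambda_1,\dots,\lambda_m$ be its nonzero exponents. If $g=1$ and $m=0$, then $V=W$ because the types are linked. In that case take the identity times a nonzero holomorphic differential on $X$.

Otherwise, by \eqref{RR} and \eqref{dR}, the bundle $\Omega(W,V)$ has Euler characteristic
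\[
r(g-1)+m-\sum\lambda_i>0 .
\]
So it has a nonzero section, and we are done unless $\cO(W,V)$ has a nonconstant section $u$. By Lemma \ref{zero} we then have $r=1$ and $\sum\lambda_i=0$, and the sections of class zero are the multiples of $du$. So it suffices to find two independent sections. If $m>0$ then $m\geqslant2$, and the Euler characteristic is at least $2$. If $m=0$ then $g\geqslant2$, and we multiply the holomorphic differentials on $X$ by $u$.
\end{proof}

\begin{proof}[Proof of Proposition A]
Put $E=F^1$, which is semisimple. From \eqref{Q} we get
\begin{equation}\label{first}
H^1(V,E)\to H^1(X,\cL(V))\to H^1(V,\F/E)\xrightarrow{\partial}H^2(V,E)\to0,
\end{equation}
where $\dim H^2(V,E)=a_1(V)$. A section $h$ of $\cL'(V^*)$ is a $V$-valued form of weight $2-k$. For $f\in E$ the product $fh$ decays at the cusps, so $\beta_h:f\mapsto fh\,dz$ is a section of $\Omega(E,V)$. By Serre duality and \eqref{pair}, the cokernel of the first map in \eqref{first} is dual to
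\[
Z(V)=\{h:\ [\beta_h]=0\}.
\]

We claim that $\dim Z(V)=\varepsilon(V)$. In case (b), Lemma \ref{zero} shows that $[\beta_h]=0$ forces $\beta_h=0$, and so $h=0$ because $E\ne0$.

In case (a) write $v=v_1$ and $V=w$, and let $0\ne h\in Z(w)$. Every element of $Eh$ is the derivative of a section of $\cO(v,w)$. By Lemma \ref{zero} it follows that $E=\C f$, that $\dim Z(w)=1$, and that $fh=u'$ for a section $u$ with multiplier $v/w$ and no zeros in $\HH$. The orders of $u$ at the cusps have real part $0$ and $u'$ decays, so these orders are $0$. Thus $h_0=-h/u$ lies in $\F'$ and has multiplier $v^{-1}$. Since $u'/u=-fh_0$, equation \eqref{exc} holds with $h_0$. Conversely, if \eqref{exc} holds with $h_0\ne0$, then $h_0\exp(-\int fh_0)$ is a nonzero element of $Z(w)$.

In case (c) we have $Z(V)=0$, and the converse just proved shows that $\varepsilon(V)=0$. This proves the claim, and with it the dimension formula.

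To prove fullness, let $V,W\in\cV$ be linked. Suppose first that $Z(V)=0$, so that $\partial$ in \eqref{first} is an isomorphism. There is a nonzero $\xi\in H^1(W,V)$ such that $f\xi$ maps to zero in $H^1(X,\cL(W))$ for all $f\in H^0(V,E)$. In case (c) any nonzero $\xi$ will do. In cases (a) and (b) take $\xi=[\beta]$ from Lemma \ref{hol}. This class vanishes in $H^1(X,\cO(W,V))$, and the map $\cH(W,V)\to\cL(W)$ given by $f$ factors through $\cO(W,V)$.

Choose $\omega\in H^1(V,W)$ with $\xi\omega\ne0$. For each $f$ we have $f\xi=\partial\phi$ with $\phi\in H^0(W,\F/E)$, and then $\partial(\phi\omega)=\pm f\xi\omega$. By \eqref{top} these classes fill $H^2(V,E)$, as required.

Suppose finally that $Z(V)\neq0$. We are then in case (a), with $E=\C f$, $V=w$ and $u$ as above. Multiplication by $f$ induces maps
\[
\Omega(\cdot,v)=\cO(\cdot,v)/\cH(\cdot,v)\to\cQ_E(\cdot)
\]
that respect products. Their cokernels have finite support, so they are onto on $H^1$. Multiplication by $u$ identifies $\Omega(\cdot,v)$ with $\Omega(\cdot,w)$, and $\Omega(w,w)=\Omega_X$. So it suffices to find $\omega\in H^1(w,W)$ for which
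\[
H^0(X,\Omega(W,w))\to H^1(X,\Omega_X)\cong\C,\qquad\beta\mapsto\beta\omega
\]
is nonzero. Such an $\omega$ exists by Lemma \ref{hol}, \eqref{pair} and duality.
\end{proof}

\section{Proof of Proposition B}

We use a power series connection in the sense of Chen \cite{C}. Paths are composed like maps.

Let $\cA^i(V,W)$ be the space of smooth equivariant $\Hom(V,W)$-valued $i$-forms on $\HH$ which, over some neighborhood of $P$, are locally constant if $i=0$ and vanish if $i>0$. These are the sections of a fine resolution of $\cH(V,W)$, so they compute $H^i(V,W)$. Let $\cA^i$ be their sum over $V,W\in\cV$, and call an element of one summand homogeneous. The form
\[
\langle\tau,\tau'\rangle=\int_X\tr(\tau\wedge\tau')
\]
on $\cA^1$ is alternating, and it is nondegenerate on cohomology. In particular $c(V,V)$ is even. Choose closed forms $\omega_\alpha\in\cA^1(V,W)$, one for each arrow $\alpha:V\to W$, such that the pairs $\omega_\alpha,\omega_{\alpha^*}$ give a symplectic basis of the cohomology.

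Let $\Pi_l(V,W)\subset\Pi$ be spanned by the paths of length $l$ from $V$ to $W$. Starting from $\Theta_1=\sum\alpha\otimes\omega_\alpha$, summed over all arrows, we construct
\[
\Theta_l\in\bigoplus_{V,W}\Pi_l(V,W)\otimes\cA^1(V,W)\quad\text{with}\quad d\Theta_l=-B_l,\qquad B_l=\sum_{i+j=l}\Theta_i\wedge\Theta_j .
\]
At each stage the coefficients of $\Theta_2,\dots,\Theta_l$ will lie in a finite-dimensional space $C\subset\cA^1$ with three properties: it is spanned by homogeneous forms, it is orthogonal to itself and to all $\omega_\alpha$, and $d$ is injective on it. We begin with $C=0$.

We have $\int\tr B_2=\sum(\alpha\alpha^*-\alpha^*\alpha)=0$ in $\Pi$. For $l\geqslant3$ we have $\int\tr B_l=0$ by orthogonality. So by \eqref{top} the coefficients of $B_l$, in bases of the $\Pi_l(V,W)$, are exact. Suppose that one of them is not in $dC$, and write it as $d\tau$ with $\tau$ homogeneous. Adding a combination of the $\omega_\alpha$, we make $\tau$ orthogonal to all $\omega_\alpha$. For $f\in\cA^0$ and $\tau'\in C$ we have $\langle df,\tau'\rangle=-\int\tr(f\,d\tau')$. Since $d$ is injective on $C$, every linear form on $C$ arises in this way. So adding some $df$ makes $\tau$ orthogonal to $C$ as well. Both corrections can be taken in the summand containing $\tau$, and $C+\C\tau$ again has the three properties. After finitely many such enlargements we can choose $\Theta_l$.

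For a nilpotent $\Pi$-module $M$, the operator $d+\sum_l\Theta_l$ is a flat $G$-equivariant connection on the trivial bundle over $\HH$ with fibre $\tilde M=\bigoplus M_V\otimes V$. Let $\Phi(M)$ be its space of horizontal sections. Near $x\in P$ the connection is $d$, so $\Phi(M)\cong\tilde M$ over $G_x$. Hence $\Phi(M)$ is a module. The functor $\Phi$ is exact and faithful, and it sends the simple module at $V$, also written $V$, to $V$.

An extension of one simple $\Pi$-module by another is given by scalars $x_\alpha$. Its image under $\Phi$ splits only if $\sum x_\alpha\omega_\alpha$ is exact, that is, only if all $x_\alpha=0$. So $\Phi$ is injective on $\Ext^1$ between semisimple modules.

Next we show that every submodule of $\Phi(M)$ comes from a submodule of $M$. By induction on the length it suffices to treat a simple submodule $V$. Let $N^i$ be the socle series of $M$, and take the least $i$ with $V\subset\Phi(N^i)$. If $i\geqslant2$, the connecting map
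\[
\Hom(V,N^i/N^{i-1})\to\Ext^1(V,N^{i-1}/N^{i-2})
\]
is injective, and it stays injective after applying $\Phi$. But our copy of $V$ gives a nonzero element of its kernel. So $i=1$, and then the claim is clear. Applying the claim to graphs of $G$-maps shows that $\Phi$ is fully faithful.

It follows that $\Ext^1_\Pi(V,M)$ embeds in the space of those extensions of $V$ by $\Phi(M)$ that are modules. This space embeds in turn in $H^1(V,\Phi(M))$, by the connecting map of the exact functor $\cH(V,\cdot)$. Writing out the action of the arrows on an extension shows, as in \cite[Lemma 1]{CB}, that $\Ext^1_\Pi(V,M)$ is the middle cohomology of
\[
M_V\xrightarrow{(\alpha)}\bigoplus_{\alpha:V\to W}M_W\xrightarrow{(\pm\alpha^*)}M_V ,
\]
where $\alpha^*$ denotes the partner of $\alpha$. The kernel on the left is $\Hom(V,M)$, and the cokernel on the right is dual to $\Hom(M,V)$. Comparing with \eqref{ext} gives $\dim\Ext^1_\Pi(V,M)=\dim H^1(V,\Phi(M))$. So every such extension comes from $\Pi$. By induction on the length, $\Phi$ is essentially surjective. \qed

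\section{Further Questions}

Theorems \ref{T0} and \ref{T1} settle the spaces \eqref{def} completely. For sets of types and for higher rank, the following remain open.
\begin{enumerate}
\item For unitary types, the only case not covered is $g=0$ and $0\leqslant k\leqslant2$, when some $h^1(V)$ is nonzero and some $\Sigma_j$ is not a single rigid type. Is $\dim F^n$ still determined by the ranks and the numbers $h^0$, $h^1$ and $c$?
\item What replaces $\varepsilon$ in Theorem \ref{T1} for general non-unitary $\Sigma_j$?
\item Is there a recursion for the numbers $p(V,W)$ in genus zero that includes both the numbers game and the linear rule? The proof of Proposition \ref{step} breaks down when $c(V,W)=1$.
\end{enumerate}

\end{document}
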